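\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\td}{{\textup{td}}}
\newenvironment{claimproof}{\noindent{\em Proof of Claim:} }{\hfill$\diamond$\smallskip}

\title{A Short Proof of the Treedepth Classification for Graphs of Constant Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Treedepth and Constant Diameter: A Short Proof}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
For each $d\geq 4$, Dabrowski, Eagling-Vose, K\"ohler, Ordyniak and Paulusma
determined the graphs $F$ for which $F$-subgraph-free graphs of diameter at
most~$d$ have bounded treedepth. We give a short proof of this classification.
Both of its upper bounds come from one elementary lemma, with no Ramsey-type
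theorem, no induced paths and no analysis of how shortest paths overlap. The
bounds are explicit, and polynomial in the size of $F$ for fixed~$d$. The same
lemma also gives their classification of forests for $d=3$.
\end{abstract}

\section{Introduction}

A graph class has bounded treedepth exactly when its graphs have no long paths.
Small diameter alone does not prevent long paths, as we can add a dominating
vertex to any graph. It may do so once a fixed graph is forbidden as well.

\medskip\noindent
{\bf Our Focus.}
A graph is {\it $F$-subgraph-free} if none of its subgraphs is isomorphic to~$F$.
A {\it subdivided star} is a tree with precisely one vertex of degree more
than~$2$. The tree $H_2^\ell$ consists of two disjoint paths of length $2\ell$ and
one further vertex adjacent to their two midpoints. We reprove the following
classification, which is the main result of Dabrowski, Eagling-Vose, K\"ohler,
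Ordyniak and Paulusma~\cite{DEKOP25}. The graph $F$ need not be connected.

\begin{theorem}[Diameter $d\geq 5$~\cite{DEKOP25}]\label{t-5}
For every graph $F$ and every $d\geq 5$, treedepth is bounded on
$F$-subgraph-free graphs of diameter at most~$d$ exactly when some subdivided
star contains $F$ as a subgraph.
\end{theorem}

\begin{theorem}[Diameter $4$~\cite{DEKOP25}]\label{t-4}
For every graph $F$, treedepth is bounded on $F$-subgraph-free graphs of diameter
at most~$4$ exactly when some subdivided star or some $H_2^\ell$ contains $F$ as
a subgraph.
\end{theorem}

\noindent
{\bf Our Approach.}
We call a vertex a {\it hub} if no small set of other vertices meets all long
paths starting there. Every other vertex has such a small set, and we let it
{\it point} to the members of that set. In $d$ steps, pointers lead from a
vertex~$u$ to only boundedly many vertices. Yet they reach every long path within
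distance~$d$ of~$u$, unless a hub is in the way (Lemma~\ref{l-pointer}). If a
subdivided star is forbidden, there are no hubs and we are done. If $H_2^\ell$ is
forbidden, we apply the lemma from both ends of one path of length at most~$4$.
This gives two hubs with a common neighbour, and hence a copy of~$H_2^\ell$.

\medskip\noindent
{\bf Known Results.}
Eppstein~\cite{Ep00} characterised the minor-closed classes in which diameter
bounds treewidth. For treedepth, excluding an apex linear forest as a minor gives
a bound linear in the diameter; see Hodor et al.~\cite{HLMR24} and Claus et
al.~\cite{CHJM26}. These results do not cover forbidden subgraphs, for which a
linear bound is false (Section~\ref{s-con}). Treedepth bounds for graphs without
certain subdivided stars or ``H''-graphs, under connectivity-type assumptions in
place of a diameter bound, appear in~\cite{EJLMP25,JMPPSV23}.

The only earlier proofs of Theorems~\ref{t-5} and~\ref{t-4} that we know are
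those in~\cite{DEKOP25}. Both begin by extracting a long induced path with the
Ramsey-type theorem of Galvin, Rival and Sands~\cite{GRS82}. For subdivided
stars, this is followed by an induction that controls the intersections within a
family of shortest paths. For $H_2^\ell$, a separate sequence of claims determines
the distances between far-apart vertices of the induced path, after which the
intersections of three shortest paths are examined.

We keep several ideas from earlier work. From~\cite{DEKOP25} we take the three
families of unbounded treedepth, the plan of cutting a long path into pieces and
counting the pieces near a vertex, and the remark that a common neighbour of two
far-apart inner vertices of a path creates~$H_2^\ell$. Small sets that meet many
paths also occur there, in the proof for diameter~$3$. The alternative between a
greedy packing and a small hitting set is familiar from the sunflower
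lemma~\cite{ER60}. Walking to a long path and continuing along its longer half is
a standard step, used for instance by Johnson et al.~\cite{JMPPSV23}.

\medskip\noindent
{\bf Our Results.}
Our contribution is the pointer argument, which replaces both proofs. Its only
outside ingredient is the textbook relation between treedepth and longest paths.
It gives treedepth at most $(k\ell)^d+2\ell$ when a subdivided star with $k$ legs
of length~$\ell$ is forbidden, and treedepth $O(\ell^5)$ when $d=4$ and $H_2^\ell$
is forbidden. We prove the key lemma in Section~\ref{s-pre} and both directions of
Theorems~\ref{t-5} and~\ref{t-4} in Section~\ref{s-main}. Section~\ref{s-tree} is
not needed for these theorems. It applies the same lemma to the classification of
forests for diameter~$3$.

\section{Preliminaries}\label{s-pre}

Graphs are finite and simple, the {\it length} of a path counts its edges, and
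{\it disjoint} means vertex-disjoint. A {\it branch vertex} is a vertex of degree
at least~$3$.

\paragraph{Special forbidden graphs.}
The tree $S_k^\ell$ consists of $k$ paths of length $\ell$ that share one end and
are otherwise disjoint. Every subdivided star is a subgraph of some~$S_k^\ell$.
The tree $T_k^\ell$ consists of $k$ disjoint paths of length $2\ell$ and one
further vertex adjacent to their midpoints. Thus $H_2^\ell=T_2^\ell$, and this
graph has $4\ell+3$ vertices.

\paragraph{Treedepth.}
The {\it treedepth} $\td(G)$ is the least height, counted in vertices, of a rooted
forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its
ancestors. Putting a set $X$ on top of such a forest for $G-X$ shows that
$\td(G)\leq |X|+\td(G-X)$.

\begin{fact}[{\cite[Chapter~6]{NM12}}]\label{f-path}
If a longest path of $G$ has $m$ vertices, then $\log_2(m+1)\leq \td(G)\leq m$.
\end{fact}

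\paragraph{Hubs and pointers.}
Fix a graph $G$ and integers $\ell,K\geq 1$. A {\it segment} is a path of
length~$2\ell$, and a {\it leg at $v$} is a path of length~$\ell$ starting at~$v$.
A {\it blocker for $v$} is a subset of $V(G)\setminus\{v\}$ that meets every leg
at~$v$. We call $v$ an {\it $(\ell,K)$-hub}, or just a {\it hub}, if it has no
blocker of size at most~$K$. By definition, we can attach legs to hubs greedily.

\begin{observation}\label{o-greedy}
If a subgraph $J$ of $G$ has at most $K+1$ vertices and contains a hub~$v$, then
some leg at $v$ meets $J$ only in~$v$.
\end{observation}

A {\it pointer map} assigns to every vertex $v$ a set $Z(v)$ of at most $K$
vertices, such that $Z(v)$ is a blocker for $v$ whenever $v$ is not a hub. On hubs
we are free to choose any sets of size at most~$K$. Given a pointer map, put
\[
 Z^0(u)=\{u\}\qquad\text{and}\qquad
 Z^{i+1}(u)=Z^i(u)\cup\bigcup_{v\in Z^i(u)}Z(v),
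\]
so that $|Z^d(u)|\leq (K+1)^d$. The following is our key lemma.

\begin{lemma}\label{l-pointer}
Let $R$ be a path of length at most $d$ from a vertex $u$ to a vertex of a
segment~$Q$. If $Z^d(u)$ misses $Q$, then $R$ contains a hub $h\notin V(Q)$ whose
successor $h^+$ on $R$ is not in $Z(h)$.
\end{lemma}

\begin{proof}
Let $(v_0,\ldots,v_r)$ be the part of $R$ from $v_0=u$ to its first vertex on~$Q$.
Take the largest $i\leq r$ with $v_i\in Z^i(u)$; note that $i=0$ qualifies. As
$Z^d(u)$ misses~$Q$, we have $i<r\leq d$. Now $Z(v_i)\subseteq Z^{i+1}(u)$, so
$Z(v_i)$ misses $Q$ and, by the choice of~$i$, contains none of
$v_{i+1},\ldots,v_r$. Walk from $v_i$ along $R$ to $v_r$, and then along $Q$ to an
end of $Q$ farthest from~$v_r$. The first $\ell$ edges of this path form a leg at
$v_i$ with no vertex in $Z(v_i)\setminus\{v_i\}$. Hence $Z(v_i)$ is not a blocker
for~$v_i$. So $v_i$ is a hub, and we take $h=v_i$. \qed
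\end{proof}

\noindent
To use the lemma from both ends of a path, we need one count.

\begin{observation}\label{o-pair}
Among any $2(K+1)^d$ disjoint segments there are two, $Q_a$ and $Q_b$ with
midpoints $a$ and~$b$, such that $Z^d(a)$ misses $Q_b$ and $Z^d(b)$ misses~$Q_a$.
\end{observation}

\begin{proof}
Let $M=(K+1)^d$. For each midpoint $a$, the set $Z^d(a)$ meets at most $M-1$ of
the segments other than~$Q_a$. This rules out at most $2M(M-1)<\binom{2M}{2}$
pairs. \qed
\end{proof}

\section{Subgraph Relation}

\subsection{Forbidding a Subdivided Star or ``H''-Graph}\label{s-main}

We start with the necessity of the conditions in Theorems~\ref{t-5}
and~\ref{t-4}, using the constructions of~\cite{DEKOP25}.

\begin{lemma}\label{l-necessary}
Let $d\geq 4$, and suppose that treedepth is bounded on $F$-subgraph-free graphs
of diameter at most~$d$. Then $F$ is a subgraph of a subdivided star, or $d=4$ and
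$F$ is a subgraph of some~$H_2^\ell$.
\end{lemma}

\begin{proof}
For $n\geq 4$, consider the following graphs.
\begin{itemize}
\item $A_n$ is $K_{n,n}$ with every edge subdivided once. Any two vertices lie on
a common $8$-cycle, so its diameter is at most~$4$.
\item $B_n$ is a path $(p_0,\ldots,p_{4n})$ plus a vertex $u$ adjacent to those
$p_i$ with $i\equiv 0,1 \pmod 4$. All vertices are within distance~$2$ of~$u$, so
its diameter is at most~$4$.
\item $D_n$ is $K_n$ with every edge subdivided twice. Its diameter is at most
$1+3+1=5$.
\end{itemize}
Each has a path on $n$ vertices. By Fact~\ref{f-path}, for large $n$ the graph $F$
is a subgraph of $A_n$ and of~$B_n$, and also of $D_n$ if $d\geq 5$.

Every cycle of $A_n$ has length divisible by~$4$. No cycle $(u,p_i,\ldots,p_j,u)$
of $B_n$ does, since $j-i\not\equiv 2\pmod 4$. So $F$ is a forest. If $F$ has at
most one branch vertex, then it is a subgraph of a subdivided star, as its path
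components can be laid along one prolonged leg.

Suppose that $F$ has at least two branch vertices, and view $F$ as a subgraph
of~$B_n$. A branch vertex $p_i$ of $F$ uses all three of its edges in~$B_n$, so it
is adjacent to $u$ in~$F$. As $A_n$ has no adjacent branch vertices, $u$ has
degree at most~$2$ in~$F$. Hence $F$ has exactly two branch vertices, both of
degree~$3$, and they have a common neighbour. Laying out the path components as
before, we find that $F$ is a subgraph of some~$H_2^\ell$. No two branch vertices
of $D_n$ have a common neighbour, so $d=4$. \qed
\end{proof}

\begin{lemma}\label{l-star}
Let $k\geq 2$ and $\ell,d\geq 1$. Every $S_k^\ell$-subgraph-free graph $G$ of
diameter at most~$d$ satisfies $\td(G)\leq (k\ell)^d+2\ell$.
\end{lemma}

\begin{proof}
Let $K=(k-1)\ell$. There is no hub, since applying Observation~\ref{o-greedy} to
it $k$ times would give~$S_k^\ell$. Take any pointer map and any vertex~$u$. By
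Lemma~\ref{l-pointer}, the set $X=Z^d(u)$ meets every segment. So
$\td(G-X)\leq 2\ell$ by Fact~\ref{f-path}, while $|X|\leq (K+1)^d\leq (k\ell)^d$.
\qed
\end{proof}

\noindent
Lemmas~\ref{l-necessary} and~\ref{l-star} prove Theorem~\ref{t-5}.

\begin{lemma}\label{l-H}
Let $\ell\geq 1$. Every $H_2^\ell$-subgraph-free graph $G$ of diameter at most~$4$
satisfies $\td(G)<(4\ell+6)(6\ell+2)^4$.
\end{lemma}

\begin{proof}
Let $K=6\ell+1$, and note that $K\geq |V(H_2^\ell)|$. If the bound fails, then by
Fact~\ref{f-path} there is a path $P$ on $2(K+1)^4(2\ell+3)$ vertices. Forbidding
$H_2^\ell$ has three consequences.
\begin{enumerate}[(a)]
\item No two hubs have a common neighbour.
\item There is no path $(h,x,b)$ in which $h$ is a hub and $b$ is the midpoint of
a segment avoiding $h$ and~$x$.
\item Every vertex $v$ has at most $K$ neighbours on~$P$.
\end{enumerate}
If (a) or (b) failed, attaching two legs to each named hub by
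Observation~\ref{o-greedy} would give~$H_2^\ell$. For~(c), discard the neighbours
of $v$ among the first $\ell$ and last $\ell$ vertices of~$P$ and, if $v$ lies
on~$P$, those within $\ell$ steps of $v$ along~$P$. At most $4\ell$ are discarded,
and each remaining neighbour on $P$ is the midpoint of a segment of $P$
avoiding~$v$. If $2\ell+2$ or more remained, the first and last of these segments
would be disjoint and would form $H_2^\ell$ with~$v$.

By~(c), there is a pointer map with $Z(h)=N(h)\cap V(P)$ for every hub~$h$. Cut
$P$ into $2(K+1)^4$ disjoint subpaths on $2\ell+3$ vertices. In each of them, the
two vertices next to the middle one are midpoints of segments of that subpath,
and by~(a) one of the two is not a hub. So $P$ contains $2(K+1)^4$ disjoint
segments whose midpoints are not hubs. Choose $Q_a$ and $Q_b$ among them by
Observation~\ref{o-pair}, with $d=4$, and let $R$ be a path of length at most~$4$
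from $a$ to~$b$.

Lemma~\ref{l-pointer} gives a hub $h\notin V(Q_b)$ on $R$ with $h^+\notin Z(h)$,
that is, with $h^+\notin V(P)$. Thus $h^+\neq b$, and by~(b) the successor of
$h^+$ is not $b$ either. Moreover $h\neq a$, as $a$ is not a hub. So at least one
edge of $R$ precedes $h$ and at least three follow it. Therefore $R=(a,x,y,z,b)$
and $x$ is a hub. The same argument applied to the reverse of $R$ shows that $z$
is a hub. This contradicts~(a). \qed
\end{proof}

\noindent
Lemmas~\ref{l-necessary}, \ref{l-star} and~\ref{l-H} prove Theorem~\ref{t-4}.

\subsection{Forbidding a Forest}\label{s-tree}

A graph is an {\it apex linear forest} if deleting at most one vertex leaves a
disjoint union of paths. The following result is proved in~\cite{DEKOP25} by
building many induced subdivided stars and linking them in stages. Here it follows
by running the previous argument with two choices of the parameters.

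\begin{theorem}[Forests and diameter $3$~\cite{DEKOP25}]\label{t-3}
For every forest $F$, treedepth is bounded on $F$-subgraph-free graphs of diameter
at most~$3$ exactly when $F$ is an apex linear forest.
\end{theorem}

\begin{proof}
Paths with an added dominating vertex have diameter at most~$2$ and unbounded
treedepth, and all their subgraphs are apex linear forests. This gives necessity.
Conversely, the apex of an acyclic apex linear forest has at most one neighbour on
each of the paths, so such a forest is a subgraph of some~$T_k^\ell$. Let $G$ be a
$T_k^\ell$-subgraph-free graph of diameter at most~$3$.

\begin{claim}
Let $m\geq \ell$ and $K\geq |V(T_k^m)|$. Then $G$ does not have $2(K+1)^3$ disjoint
paths of length $2m$ whose midpoints are not $(m,K)$-hubs.
\end{claim}

\begin{claimproof}
Suppose it does, and use the notions of Section~\ref{s-pre} with parameters $m$
and~$K$. Note that $G$ is $T_k^m$-subgraph-free. Hence every vertex is adjacent to
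at most $k-1$ hubs, by Observation~\ref{o-greedy}. It is also adjacent to at most
$k$ of the given midpoints, as it lies on at most one of the given segments. Since
$2k-1\leq K$, there is a pointer map in which every hub points to all its
neighbours of these two kinds.

Choose $Q_a$ and $Q_b$ by Observation~\ref{o-pair}, with $d=3$, and let $R$ be a
path of length at most~$3$ from $a$ to~$b$. Lemma~\ref{l-pointer} gives a hub $h$
on $R$ such that $h^+$ is neither a hub nor~$b$. As $h\neq a$, we have
$R=(a,x,y,b)$, where $x$ is a hub and $y$ is not. The same argument applied to the
reverse of $R$ shows that $y$ is a hub, a contradiction.
\end{claimproof}

Let $K_0=|V(T_k^\ell)|$. Take a maximal family of disjoint paths of length $2\ell$
whose midpoints are not $(\ell,K_0)$-hubs, and let $X$ be the set of their
vertices. By the claim, $|X|<2(K_0+1)^3(2\ell+1)$. Put
$K_1=|X|+|V(T_k^{\ell+1})|$.

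Suppose that some $(\ell+1,K_1)$-hub $v$ lies outside~$X$. As above, fewer than
$k$ neighbours of $v$ are $(\ell,K_0)$-hubs. Since $K_1\geq |X|+k$, some path $L$
of length $\ell+1$ starts at $v$ and avoids both $X$ and these neighbours. Since
$K_1\geq |X|+\ell+1$, a second path $L'$ of length $\ell+1$ starts at $v$ and
avoids both $X$ and $L-v$. The successor of $v$ on $L$ is not an $(\ell,K_0)$-hub,
and it is the midpoint of a path of length $2\ell$ in $L\cup L'$. This contradicts
the maximality of our family.

So $X$ contains every $(\ell+1,K_1)$-hub. By the claim, any family of disjoint
paths of length $2\ell+2$ in $G$ has fewer than $|X|+2(K_1+1)^3$ members. This
bounds the length of a longest path, and hence $\td(G)$, in terms of $k$
and~$\ell$. \qed
\end{proof}

\section{Conclusions}\label{s-con}

One lemma accounts for every bounded case with $d\geq 4$, and for every bounded
case with $d=3$ in which $F$ is a forest. We end with two questions.

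First, Dabrowski et al.~\cite{DEKOP25} asked whether the dependence on the
diameter in Theorem~\ref{t-5} can be improved, pointing to the linear bound known
for minor-closed classes. For fixed $k\geq 6$ and~$\ell$, the bound $2^{O(d)}$ of
Lemma~\ref{l-star} is optimal up to the constant in the exponent. To see this,
take a complete binary tree with $4^t$ leaves and add the edges of a
$2^t\times 2^t$ grid on its leaves. The result has maximum degree at most~$5$, so
it is $S_k^\ell$-subgraph-free. Its diameter is at most~$4t$, and its treedepth is
at least the treewidth $2^t$ of the grid. What is the best base of the
exponential, as a function of $k$ and~$\ell$?

Second, our argument builds forbidden graphs by attaching legs to hubs, and so it
only finds forests. Is there a version of Lemma~\ref{l-pointer} that finds cycles
of a given length? This could help with the cases $d\in\{2,3\}$ left open
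in~\cite{DEKOP25}.

\begin{thebibliography}{9}

\bibitem{CHJM26}
Claus, Q., Hodor, J., Joret, G., Morin, P.: Excluding an apex-forest or a fan as
quickly as possible. arXiv:2602.03833 (2026)

\bibitem{DEKOP25}
Dabrowski, K.K., Eagling-Vose, T., K\"ohler, N., Ordyniak, S., Paulusma, D.:
Bounding width on graph classes of constant diameter. Proc. WG 2025; full version
arXiv:2505.19926 (2025)

\bibitem{EJLMP25}
Eagling-Vose, T., Jooken, J., Lucke, F., Martin, B., Paulusma, D.: Colouring
graphs without a subdivided H-graph: a full complexity classification.
arXiv:2512.09859 (2025)

\bibitem{Ep00}
Eppstein, D.: Diameter and treewidth in minor-closed graph families. Algorithmica
\textbf{27}(3), 275--291 (2000)

\bibitem{ER60}
Erd\H{o}s, P., Rado, R.: Intersection theorems for systems of sets. Journal of the
London Mathematical Society \textbf{35}, 85--90 (1960)

\bibitem{GRS82}
Galvin, F., Rival, I., Sands, B.: A Ramsey-type theorem for traceable graphs.
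Journal of Combinatorial Theory, Series B \textbf{33}(1), 7--16 (1982)

\bibitem{HLMR24}
Hodor, J., La, H., Micek, P., Rambaud, C.: Quickly excluding an apex-forest.
arXiv:2404.17306 (2024)

\bibitem{JMPPSV23}
Johnson, M., Martin, B., Pandey, S., Paulusma, D., Smith, S., van Leeuwen, E.J.:
Complexity framework for forbidden subgraphs III: when problems are tractable on
subcubic graphs. arXiv:2305.01104 (2023)

\bibitem{NM12}
Ne\v{s}et\v{r}il, J., Ossona de Mendez, P.: Sparsity: Graphs, Structures, and
Algorithms. Algorithms and Combinatorics, vol.~28. Springer (2012)

\end{thebibliography}
\end{document}
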